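\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\eps}{\epsilon}
\newcommand{\wm}{\omega_\mathrm{max}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Noise-sustained breathers and the stochastic resonance curve of nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a hard anharmonic lattice, driven by a staggered force near its upper band edge, obeys a Lugiato-Lefever equation whose detuning is shifted by the temperature. The result holds in any dimension, for thermal fluctuations as large as the coherent motion. It gives the stochastic resonance (SR) curve without adjustable parameters. It also shows that noise can sustain a phase-locked breather for arbitrarily many damping times, with a force that is an arbitrarily small fraction of the deterministic threshold. In stationary linear response, we prove that the quartic lattice displays SR for every coupling, damping and frequency above the band, uniformly in its size.
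\end{abstract}

\maketitle

A lattice of anharmonic oscillators can store energy in discrete breathers, localized vibrations whose frequency lies outside the phonon band \cite{FG08,MA94}. Friction removes them unless a periodic force makes up for the loss, so a damped lattice has a driving threshold for breathers. Whether ambient noise can help to overcome this threshold is a question of stochastic resonance (SR) \cite{GHJM}.

Cubero, Cuevas and Kevrekidis \cite{CCK} found that it can, in simulations of a hard $\phi^4$ chain with a staggered force. Below threshold, breathers appeared and vanished, and the response passed through a maximum as the noise grew. They estimated the position of the maximum by spreading the breather energy over a number of sites inferred from the simulations. They also conjectured that the effect is independent of dimension and nonlinearity. Related effects have since been simulated in sine-Gordon systems \cite{DeS}. To our knowledge, none of this has been proved.

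Here we prove an envelope equation for the noisy lattice and derive from it both the resonance and a stronger subthreshold effect, in which the breather persists. The underlying idea, that fluctuations retune a frequency, is old. It is the basis of self-consistent phonon theory \cite{Hooton} and of SR in monostable oscillators \cite{SSM} and arrays \cite{Lindner}. What has been missing is control of the driven nonlinear dynamics. Justifications of envelope equations \cite{KSM} require a remainder much smaller than the wave. Noise-induced shifts have been proved for pattern-forming equations \cite{MBK}, where the noise acts on a strongly damped mode. The analysis of weakly nonlinear lattices in Ref.~\cite{LS} uses the invariance of the Gibbs measure. In our problem the thermal field is as large as the wave, all modes are weakly damped, and the drive destroys equilibrium.

Our model is that of Ref.~\cite{CCK}, in dimensionless form, on a periodic lattice of $N^d$ sites with $N$ even:
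\begin{equation}
\ddot x_n=-U'(x_n)+k(\Delta x)_n-\alpha\dot x_n+\xi_n+\sigma_nF_0\sin\Omega t .
\label{model}
\end{equation}
Here $\Delta$ is the lattice Laplacian, $k>0$ and $\sigma_n=(-1)^{n_1+\dots+n_d}$. The $\xi_n$ are independent white noises of strength $2D$, with $D=\alpha T$. The potential $U\ge0$ is smooth, even and of polynomial growth, with $U=x^2/2+x^4/4+O(x^6)$ near the origin. The $\phi^4$ lattice is the case without higher terms. The phonon band ends at $\wm^2=1+4dk$.

To approach the band edge, fix $L,\gamma,f>0$, $\theta\ge0$ and $\delta$, let $\eps=k(L/N)^2\to0$, and put
\begin{gather}
\Omega^2=\wm^2+\eps\delta,\qquad \alpha\Omega=\eps\gamma,\qquad T=\eps\theta,\nonumber\\
F_0=\tfrac{2}{\sqrt3}\,\eps^{3/2}\gamma f,\qquad x_n=\sqrt\eps\,\sigma_nu_n .
\label{scaling}
\end{gather}
With independent Brownian motions $B_n$, this gives
\begin{equation}
\ddot u+\alpha\dot u+Ku+\eps W(u)=\sqrt{2\alpha\theta}\,\dot B+\tfrac{2\eps\gamma f}{\sqrt3}\sin\Omega t ,
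\label{u}
\end{equation}
where $W(u)=\eps^{-3/2}U'(\sqrt\eps u)-u/\eps=u^3+O(\eps u^5)$. The operator $K=\wm^2+k\Delta$ has the symbol
\[
\omega^2(p)=\wm^2-4k\textstyle\sum_j\sin^2(p_j/2)\ge1 .
\]
Below, $C$ denotes constants independent of $N$, and $N$ is large.

Let us first consider the noiseless $\phi^4$ chain ($d=1$, $\theta=0$). Its threshold is the smallest force for which Eq.~(\ref{u}) has a nonuniform solution of period $2\pi/\Omega$. \emph{For $\delta\ge1$ and large $N$, the threshold value of $f$ is at least $c_1\delta^{1/4}$, where $c_1>0$ is independent of $\delta$.}

Indeed, multiply Eq.~(\ref{u}) by $\dot u$ and by $u$, and average over a period. This bounds the averages of $\sum\dot u_n^2$ and $\sum u_n^2$, and hence $\sum_n\max_tu_n^2$, by $CNf^2$. The difference $v$ of two periodic solutions $u,u'$ obeys
\[
\ddot v+\alpha\dot v+Kv=-\eps(u^2+uu'+u'^2)v .
\]
On the $j$th harmonic, the inverse of the left side has a kernel bounded by $N^{-1}\sum_p|\omega^2(p)-j^2\Omega^2|^{-1}$. This is at most $1$ for $j\ne\pm1$. For $j=\pm1$ it is at most
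\[
\frac1{N\eps}\sum_{l\in\mathbb Z}\frac1{\delta+16l^2/L^2}\le\frac{C}{N\eps\sqrt\delta}.
\]
Thus $\max_n\|v_n\|_{L^2_t}\le Cf^2(N\eps+\delta^{-1/2})\max_n\|v_n\|_{L^2_t}$, with $C$ independent of $\delta$. Since $N\eps\to0$, we get $v=0$ for $f<c_1\delta^{1/4}$. A periodic solution then equals all its translates, so it is uniform.

We now turn to the effect of noise. Let the lattice be prepared at temperature $\eps\theta_0\ge0$, and define
\begin{gather*}
s=\frac{\eps t}{2\Omega},\qquad
G=\int_{[-\pi,\pi]^d}\frac{d^dp}{(2\pi)^d\,\omega^2(p)},\\
\vartheta(s)=\theta+(\theta_0-\theta)e^{-2\gamma s}.
\end{gather*}
In one dimension $G=(1+4k)^{-1/2}$. The envelope $A(X,s)$, on the torus of side $L$, will obey the damped driven nonlinear Schr\"odinger, or Lugiato-Lefever, equation \cite{LL} with a thermal detuning:
\begin{gather}
A_s=i(\nabla^2A-\zeta A+|A|^2A)+\gamma(f-A),\nonumber\\
\zeta=\delta-3G\vartheta(s).
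\label{LL}
\end{gather}
For the noiseless use of such equations under staggered driving, see Ref.~\cite{KLR}. Write $A_n=A(nL/N,s)$. The coherent wave $y$ and the thermal field $g$ are defined by
\begin{gather}
y_n=-\tfrac{2}{\sqrt3}\,\re(A_ne^{i\Omega t}),\qquad V_n=3G\vartheta+2|A_n|^2,\nonumber\\
\ddot g+\alpha\dot g+(K+\eps V)g=\sqrt{2\alpha\theta}\,\dot B .
\label{g}
\end{gather}
Initially $g=\sqrt{\theta_0}K^{-1/2}\beta$ and $\dot g=\sqrt{\theta_0}\beta'$, where $\beta,\beta'$ are standard normal vectors independent of each other and of $B$. Thus $g$ is Gaussian with zero mean. Put $\lambda=\log(1/\eps)$. Our main result is the following.

\emph{Let $A$ solve Eq.~(\ref{LL}) up to a time $S\le\infty$, and be bounded there together with all its derivatives. Start the lattice from $u_n=g_n-\frac2{\sqrt3}\re A_n$ and $\dot u_n=\dot g_n+\frac{2\Omega}{\sqrt3}\mathrm{Im}\,A_n$. Then there is $c>0$ such that}
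\begin{equation}
\big\langle(u_n-y_n-g_n)^2\big\rangle\le C\eps^{1/(28d+28)}
\label{main}
\end{equation}
\emph{at every site and for all $s\le\min(S,c\lambda/\log\lambda)$.}

In particular $\langle u_n\rangle-y_n\to0$. Averaging over a block of many sites, small compared with the lattice, removes $g$, so the envelope is also visible in a single realization.

The proof has five steps. The difficulty is that a small mean-square error does not control the cubic force. We will show that a locally large error would require a very unlikely realization of the noise.

To put all sites on the same footing, we run the lattice simultaneously for all the translated envelopes $A_n=A(X+nL/N,s)$, with the same random input $(\beta,\beta',B)$. Then $u_n,y_n,g_n$ and the error $w_n=u_n-y_n-g_n$ are smooth functions of $X$. Until the end of the proof, $|\cdot|$ applied to a field denotes the norm of the Sobolev space $\cH=H^d$ in $X$. This space is a Hilbert algebra, and its norm dominates the value at $X=0$. Shifting the input along the lattice only shifts $n$ and $X$. Hence the joint law of the fields $|g_n|,|w_n|,|\dot w_n|$ is translation invariant.

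Let $t_f\le C\lambda/\eps$ be the final time. Put $\mu=1/(4d+4)$, $\kappa=\mu^2/4$, $\tau=\eps^{-\mu}$ and $\ell_1=\lceil\lambda^6\rceil$. Let $\ell_2$ be a multiple of $\ell_1$ between $\eps^{-\kappa}$ and $2\eps^{-\kappa}$.

The first step concerns the free lattice $\ddot\phi+K\phi=0$. Its flow $\sE(t)$ on pairs $z=(v,\dot v)$ preserves the norm $\|z\|^2=\|K^{1/2}v\|^2+\|\dot v\|^2$, where $\|v\|^2=\sum|v_n|^2$. Let $\Xi_m(t)$ and $\Gamma_m(t)$ be the kernels of $\cos(t\sqrt K)$ and $K^{-1}\cos(t\sqrt K)$. For $|t|\le2\tau$,
\begin{equation}
\sum_m(1+|m|)|\Xi_m|\le C\tau^{d+1},\quad |\Gamma_m|\le\frac{C}{(1+|t|)^{1/3}}.
\label{kernels}
\end{equation}
Both kernels are periodizations of kernels on $\mathbb Z^d$, which are $O(e^{C|t|-|m|/C})$ by analyticity of the symbols. Since $\tau\ll N$, this gives the first bound and reduces the second to $\mathbb Z^d$. There it follows, as in Ref.~\cite{SK}, from van der Corput's lemma in $p_1$: differentiating $\omega^2=\mathrm{const}+2k\cos p_1$ shows that $\omega''$ and $\omega'''$ have no common zero.

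The map from $z$ to the free solution $\phi$, composed with its adjoint, is space-time convolution with $\Gamma$. Young's inequality therefore gives, on an interval $I$ of length $1\le\ell\le\tau$,
\begin{equation}
\frac1\ell\int_I\max_n|\phi_n|^2\,dt\le C\ell^{-1/3}\|z\|^2 .
\label{strich}
\end{equation}

A \emph{cell} of size $\ell$ consists of an interval $I=[j\ell,(j+1)\ell]$ and any lattice cube $Q$ of side $\ell$. Define
\[
[h]_\ell^2=\max_{I,Q}\frac1\ell\int_I\max_{n\in Q}|h_n|^2\,dt ,
\]
with fields set to zero after the time up to which they are considered. Then
\begin{equation}
\int_I\sum_n|h_n|^2\big(|\phi_n|^2+|\dot\phi_n|^2\big)\,dt\le C\ell\,[h]_\ell^2\,\|z\|^2 .
\label{local}
\end{equation}
To see this, cover the lattice by cubes $Q$ with bounded overlap. Energy flows only between neighbors, so the energy weighted by $e^{-\mathrm{dist}(n,Q)/\ell}$ changes at a relative rate of at most $C/\ell$. It thus bounds, up to a constant, the energy in $Q$ throughout $I$. The weights have a bounded sum over $Q$, which proves (\ref{local}).

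The second step is a stability estimate. Suppose that, on a part $[0,t_1]$ of $[0,t_f]$,
\begin{equation}
\ddot v+\alpha\dot v+Kv=\varphi+\eps b,\qquad |b_n|\le h_n^2|v_n| ,
\label{v}
\end{equation}
where $h=h^{(1)}+h^{(2)}\le C\eps^{-1/10}$ and
\[
[h^{(1)}]_{\ell_1}^2+[h^{(2)}]_{\ell_2}^2\le C\log\lambda .
\]
Put $z=(v,\dot v)$ and $J(t)=z(0)+\int_0^t\sE(-t')(0,\varphi)\,dt'$. We claim that, for $\ell=\ell_1,\ell_2$,
\begin{gather}
\sup\|z\|\le C\eps^{-\kappa/12}\Big(\sup\|J\|+\sqrt\eps\int\|\varphi\|\,dt\Big),\label{stab}\\
[v]_\ell\le C\ell^{-1/6}\sup\|z\|+\max_I\int_I\|\varphi\|\,dt .\label{cell}
\end{gather}
Let $Z=\sE(-t)z$, and let $Z_I$ be the supremum of $\|Z\|$ up to the end of $I$. On an interval $I$ of length at most $\ell_2$, Eq.~(\ref{v}) shows that $Z$ varies by at most
\begin{equation}
\int_I\|\varphi\|\,dt+C\eps^{4/5}\ell_2Z_I .
\label{drift}
\end{equation}
So $v$ differs by at most this amount from a free solution $\phi$ of norm at most $Z_I$. Together with (\ref{strich}), this proves (\ref{cell}).

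Next take $|I|=\ell_2$, and pair the increment of $Z-J$ on $I$ with a unit vector whose free solution is $\phi'$. The result is at most
\[
\alpha\ell_2Z_I+\eps\int_I\sum_nh_n^2\big(|\phi_n|+|v_n-\phi_n|\big)|\dot\phi'_n|\,dt .
\]
For the term with $\phi$, use the Cauchy-Schwarz inequality and (\ref{local}), cutting $I$ into pieces of length $\ell_1$ for $h^{(1)}$. For the other term, use (\ref{drift}) and $h^2\le C\eps^{-1/5}$. The total is at most $C\eps\ell_2Z_I\log\lambda+\sqrt\eps\int_I\|\varphi\|\,dt$. The discrete Gronwall inequality gives an amplification $C\exp(C\eps t_f\log\lambda)$. This is at most $C\eps^{-\kappa/12}$ if $c$ is small, which proves (\ref{stab}).

The third step concerns $g$. Put $K_t=K+\eps V$, so that $\dot K_t=O(\eps^2)$. At fixed $X$ and without noise, the quantity $\|\dot g\|^2+g\cdot K_tg+\alpha g\cdot\dot g$ decays at the rate $\alpha+O(\eps^2)$. The propagator of Eq.~(\ref{g}) therefore has norm at most $Ce^{-\alpha t/3}$.

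We measure shifts of the input in the Cameron-Martin norm, whose square is $\|\beta\|^2+\|\beta'\|^2+\int\|\dot B\|^2dt$. In this norm the linear map from the input to $(g,\dot g)(t)$ is bounded, uniformly in $t$. By induction so is each of its $X$-derivatives, since these obey Eq.~(\ref{g}) with sources equal to $\eps$ times lower derivatives. Hence all Sobolev norms of $g_n$ and $\dot g_n$ in $X$ have bounded second moments, and therefore uniformly Gaussian tails.

The covariances $\mathsf C_{gg}=\vartheta K_t^{-1}$, $\mathsf C_{\dot g\dot g}=\vartheta$ and $\mathsf C_{g\dot g}=\frac12\dot\vartheta K_t^{-1}$ satisfy the covariance equations of (\ref{g}) up to $O(\eps^2)$ in operator norm, because $\dot\vartheta=\alpha(\theta-\vartheta)$. They match the initial data up to $O(\eps)$. By the decay of the propagator, they are accurate to $O(\eps)$ at all times. Over a time $\tau$ the propagator is $\sE+O(\eps\tau)$. Thus, at fixed $X$ and for $|t-t'|\le\tau$,
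\begin{equation}
\langle g_n(t)g_m(t')\rangle=\vartheta\,\Gamma_{n-m}(t-t')+O(\eps\tau),
\label{cov}
\end{equation}
and $\Gamma_0(0)=G+O(\eps)$.

We will use Borell's inequality \cite{Borell} in the following form. If a set of inputs has probability at least $1/3$, then all inputs lie within Cameron-Martin distance $\lambda$ of it, except with probability $e^{-\lambda^2/3}$. Such a shift acts as a change $O(\lambda)$ of the initial data and a force with $\int_I\|\varphi\|dt\le C\lambda\sqrt{\eps|I|}$. By (\ref{cell}), the resulting change $v$ of $g$ obeys
\begin{equation}
\sup\|v\|\le C\lambda,\qquad [v]_\ell\le C\lambda\ell^{-1/6}.
\label{gshift}
\end{equation}
In a given cell of size $\ell_1$, the Gaussian tails give $\langle\max_Q|g_n|^2\rangle\le C\log\ell_1$. Moreover $\lambda\ell_1^{-1/6}\le1$, and the number of cells is polynomial in $1/\eps$. It follows that the event
\[
\cG=\Big\{[g]_{\ell_1}^2\le C\log\lambda,\ \ \sup_{n,\,t\le t_f}|g_n|\le\eps^{-1/10}\Big\}
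\]
fails with \emph{negligible} probability, meaning less than any power of $\eps$. For the second condition we used the bounded moments of $|g_n(j)|+\int_j^{j+1}|\dot g_n|\,dt$.

The fourth step estimates the force that drives $w$. Put $\nu=G\vartheta$. Taylor expansion and Eq.~(\ref{LL}) give
\[
\ddot y+\alpha\dot y+Ky=-\eps(3\nu+|A|^2)y+\tfrac{2\eps\gamma f}{\sqrt3}\sin\Omega t+O(\eps^2).
\]
Subtracting this and Eq.~(\ref{g}) from Eq.~(\ref{u}), we find that $w$ obeys Eq.~(\ref{v}) with $b=W(y+g)-W(u)$ and $\varphi=-\eps r$. Its initial norm is $O(\eps N^{d/2})$. On $\cG$ we have $r=r^0+O(\sqrt\eps)$ at each site, where
\begin{gather*}
r^0=a_3+a_2g+3y(g^2-\nu)+(g^3-3\nu g),\\
a_3=-\tfrac{2}{3\sqrt3}\re(A^3e^{3i\Omega t}),\qquad a_2=2\re(A^2e^{2i\Omega t}).
\end{gather*}
This force is not small, but its time average is. For an interval $I$ of length $\tau$, put $\bar r=\tau^{-1}\int_I\sE(-t)(0,r^0)\,dt$. At fixed $X$,
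\[
\langle\|\bar r\|^2\rangle=\frac1{\tau^2}\iint\sum_{n,m}\Xi_{n-m}(t-t')\langle r^0_n(t)r^0_m(t')\rangle\,dt\,dt' .
\]
For each $n$, freeze $A$ and $\vartheta$ at site $n$ and at the start of $I$. By Wick's theorem and (\ref{cov}), the last average equals
\[
a_3a_3'+a_2a_2'\vartheta\Gamma+18yy'\vartheta^2\Gamma^2+6\vartheta^3\Gamma^3
\]
up to $O(\sqrt\eps\,(1+|n-m|))$. Here primes refer to time $t'$, and $\Gamma=\Gamma_{n-m}(t-t')$. By (\ref{kernels}), the error contributes $C\sqrt\eps\,\tau^{d+1}=C\eps^{1/4}$ per site. For the four main terms we use, in turn,
\begin{gather*}
\textstyle\sum_m\Xi_m(t)=\cos\wm t,\\
\textstyle\sum_m\Xi_m(t)\Gamma_m(t)=\frac12[\Gamma_0(0)+\Gamma_0(2t)],\\
\textstyle\sum_m|\Xi_m||\Gamma_m|^j\le C\max_m|\Gamma_m|\qquad(j=2,3).
\end{gather*}
The last line holds because both kernels have bounded square sums. The first term and the constant part of the second oscillate, and contribute $O(\tau^{-2})$. The rest contribute $O(\tau^{-1/3})$ by (\ref{kernels}).

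Hence $\langle\|\bar r\|^2\rangle\le CN^d\tau^{-1/3}$ when the norm in $X$ is that of $L^2$. With the norm of $H^{2d}$ the same average is at most $CN^d$. Interpolation gives $CN^d\tau^{-1/6}$ in $\cH$. We now add the contributions of the intervals $I$ to $J$. An incomplete last interval contributes at most $\eps^2\tau\int_0^{t_f}\|r^0\|^2dt$ to the square. Altogether,
\begin{equation}
\Big\langle 1_\cG\Big(\sup\|J\|+\sqrt\eps\!\int\!\|\varphi\|\,dt\Big)^2\Big\rangle\le C\lambda^2N^d\eps^{\mu/6}.
\label{J}
\end{equation}

The fifth step closes the argument. Let $t_*\le t_f$ be the largest time up to which
\begin{equation}
\max_n|w_n|\le\eps^{-1/10},\qquad [w]_{\ell_2}\le1 .
\label{stop}
\end{equation}
For $|u|,|u'|\le\eps^{-1/2}$ we have
\[
|W(u)-W(u')|\le C(1+|u|+|u'|)^2|u-u'| .
\]
On $\cG$ and up to $t_*$, the second step therefore applies to $w$, with $h^{(1)}=C(1+|g|)$ and $h^{(2)}=C|w|$. Equations (\ref{stab}) and (\ref{J}), with translation invariance, give at every site
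\begin{equation}
\big\langle 1_\cG1_{t\le t_*}(|w_n|^2+|\dot w_n|^2)\big\rangle\le C\lambda^2\eps^{(\mu-\kappa)/6}\le\eps^{\mu/7}.
\label{site}
\end{equation}

It remains to show that $t_*=t_f$ with overwhelming probability. Let $\bar t$ be a median of $t_*$, and fix a cell $(I,Q)$ of size $\ell_2$. Let $\Psi$ be the supremum of $|w_n(t)|$ in this cell for $t\le t_*$. Bounding it by initial values and integrals of $|\dot w_n|$, we get from (\ref{site})
\[
\langle1_\cG\Psi\rangle\le C\ell_2^{d+1}\eps^{\mu/14}\le C\eps^{\mu/14-\mu/16}\to0 .
\]
The set $\mathcal A=\cG\cap\{t_*\ge\bar t\}\cap\{\Psi\le1/2\}$ thus has probability at least $1/3$.

Consider an input in $\cG$ with $t_*\le\bar t$, within distance $\lambda$ of an input in $\mathcal A$. Both satisfy (\ref{stop}) up to the time $t_*$ of the former. The second step then applies to the difference $v$ of their solutions $u$, and gives
\[
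\sup\|v\|\le C\lambda^2\eps^{-\kappa/12},\qquad [v]_{\ell_2}\le C\lambda^2\eps^{\kappa/12}.
\]
By (\ref{gshift}), the same bounds hold for the difference of their errors $w$. For the former input, both inequalities (\ref{stop}) are therefore strict in our cell at time $t_*$.

But if $t_*<t_f$, continuity forces equality in some cell. Borell's inequality and a sum over cells show that the event $\{t_*\le\bar t,\ t_*<t_f\}$ has negligible probability. If $\bar t<t_f$, it would have probability at least $1/2$. Hence $\bar t=t_f$, and $t_*<t_f$ has negligible probability.

Finally, at $X=0$, It\^o's formula for the square of the energy bounds $\langle w_n^4\rangle$ by a power of $1/\eps$. The exceptional events thus contribute negligibly, and (\ref{site}) proves (\ref{main}).

We can now describe the subthreshold $\phi^4$ chain. We use the one-pulse case of Theorem 1 of Bengel and de Rijk \cite{BdR}. Let $\zeta_b>0$ and $8\zeta_b<\pi^2f^2$. For every small $\gamma$ there is a sequence of periods $L\to\infty$ for which Eq.~(\ref{LL}), with $d=1$ and $\zeta=\zeta_b$, has a smooth stationary solution
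\[
A_b=\sqrt{2\zeta_b}\,e^{i\psi}\,\mathrm{sech}(\sqrt{\zeta_b}X)+O(\gamma),\qquad |X|\le L/2 .
\]
Here $\cos\psi=2\sqrt{2\zeta_b}/(\pi f)$ and $\sin\psi>0$. Solutions starting near $A_b$ in $H^1$ converge exponentially to a translate of it. Fix such parameters, with $2\gamma<f^2$ and $L$ large, and take $\theta_0=\theta$.

\emph{As $\delta$ increases, the force becomes an arbitrarily small fraction of the deterministic threshold. Nevertheless, for every large $\delta$ the following hold as $N\to\infty$.}

\emph{(i) At $3G\theta=\delta-\zeta_b$, the chain sustains the phase-locked breather $A_b$ for a number of damping times at least proportional to $\lambda/\log\lambda$. Nearby envelopes are attracted to its translates.}

\emph{(ii) At $3G\theta=\delta$, there are arbitrarily weak initial envelopes that grow into a spatial modulation of a fixed size.}

\emph{(iii) There is $\zeta_0$, independent of $\delta$, such that every smooth envelope relaxes to a uniform one if $|\delta-3G\theta|\ge\zeta_0$. This includes zero noise and all sufficiently large $\theta$.}

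In the statements about attraction, growth and relaxation, $N\to\infty$ is taken before $s$ becomes large. The first assertion is the threshold bound above, and (i) is (\ref{main}) for $A=A_b$ and its neighbors.

For (iii), note first that $\limsup\|A\|_2\le f\sqrt L$. The Hamiltonian part of Eq.~(\ref{LL}) conserves $\mathcal E=\int(|A_X|^2-\frac12|A|^4)$, so
\[
\mathcal E_s=-2\gamma\int\big(|A_X|^2-|A|^4+f|A|^2\re A\big).
\]
Eventually $\|A\|_\infty^2\le C(1+\|A_X\|_2)$, and then $\mathcal E_s\le C-\gamma\mathcal E$. This bounds $\limsup\|A\|_\infty$ independently of $\zeta$ and of the data. Uniform steady states $A_*$ correspond to the roots $\rho=|A_*|^2$ of
\begin{equation}
\rho\,[\gamma^2+(\zeta-\rho)^2]=\gamma^2f^2 ,
\label{cubic}
\end{equation}
so $A_*=O(1/|\zeta|)$. Equation (\ref{LL}) gives
\[
\partial_s\|A-A_*\|_2^2\le-2\big[\gamma-|A_*|(\|A\|_\infty+|A_*|)\big]\|A-A_*\|_2^2 .
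\]
This proves (iii). For steady states, such bounds on the detuning are known \cite{MR}.

In (ii), $\zeta=0$ and Eq.~(\ref{cubic}) has a single root, with $\rho>\gamma$. A perturbation of wave number $p$ has the exponents $-\gamma\pm[\rho^2-(p^2-2\rho)^2]^{1/2}$. So $A_*$ is stable to uniform perturbations, but unstable to some others once $L$ is large. The uniform dynamics is planar, bounded and area contracting, so it carries $A=0$ to $A_*$.

Suppose that all solutions from a small $H^1$ ball around zero stayed forever within $c_0$ of their spatial means, in the maximum norm. The means would obey the uniform dynamics up to $O(c_0)$. After shrinking the ball, all these solutions would stay near $A_*$ from some time on, as near as we like if $c_0$ is small. The flow is a homeomorphism of $H^1$, so two of them differ at that time by a most unstable eigenfunction. Their difference obeys the linearized equation, perturbed by an operator of small norm on $L^2$. It therefore stays in a cone around the most unstable eigenspace and grows exponentially, which is impossible. Hence some solutions develop a modulation larger than a fixed $c_0$, and by density their data can be taken smooth. This proves (ii).

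To quantify the resonance, we return to any $d$ and any $U$. As in Ref.~\cite{CCK}, let $q$ be the Fourier amplitude of $\langle x_n\rangle$ at frequency $\Omega$ over one period, and let $\eta=|q|^2/F_0^2$ be the spectral amplification. Start the lattice from rest, and take $f^2<\min(\gamma,\delta)$.

The envelope stays uniform and inside the disc $|A|\le f$. There the flow contracts distances at a rate of at least $\gamma-f^2$. So $A$ tends to the unique steady state at $\zeta=\delta-3G\theta$. By (\ref{main}), $|q|^2/\eps\to\frac43|A|^2$, and therefore
\begin{equation}
\lim_{s\to\infty}\lim_{N\to\infty}(\alpha\Omega)^2\eta=\frac{\rho}{f^2}
=\frac{\gamma^2}{\gamma^2+(\delta-3G\theta-\rho)^2},
\label{curve}
\end{equation}
with $\rho$ given by Eq.~(\ref{cubic}).

As a function of $\zeta$, $\rho$ is continuous and vanishes at infinity. It takes each value in $(0,f^2)$ twice, and the value $f^2$ only at $\zeta=f^2$. \emph{The curve (\ref{curve}) thus rises to a single maximum and then decays to zero. The maximum is at}
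\begin{equation}
D_*=\frac{\alpha}{3G}\Big(\Omega^2-\wm^2-\frac{3F_0^2}{4\alpha^2\Omega^2}\Big).
\label{peak}
\end{equation}
Its height, $\eta=(\alpha\Omega)^{-2}$, is that of a harmonic lattice driven exactly at resonance. The gain over the noiseless response is at least $1+(\delta-f^2)^2/\gamma^2$, which can be arbitrarily large. The coherent field is uniform here, so near the band edge this peak does not require breathers. It occurs when the thermally shifted band edge meets the drive.

Finally, we show that the nonmonotonic response requires neither the scaling (\ref{scaling}) nor a finite observation time. \emph{For the $\phi^4$ lattice with any $d$, $k\ge0$, $\alpha>0$ and $\Omega>\wm$, the stationary linear response obeys}
\begin{equation}
\begin{aligned}
\eta(T)&\ge\eta(0)+T/C&&(T\le1/C),\\
\eta(T)&\le CT^{-1/4}&&(T\ge1),
\end{aligned}
\label{all}
\end{equation}
\emph{with $C$ independent of $N$.} This includes the values $k=1$, $\alpha=0.1$, $\Omega=3$ of Ref.~\cite{CCK}.

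Averages now refer to equilibrium. Let $\Phi$ be the potential energy and $\cL$ the generator of the undriven dynamics. Put $(\phi,\phi')=T^{-1}\langle\phi\phi'\rangle$, $\nu_T=\langle x_n^2\rangle$, and
\[
M=\sum_n\frac{\sigma_nx_n}{N^{d/2}},\quad P=\dot M,\quad
Y=\sum_n\frac{\sigma_n(x_n^3-3\nu_Tx_n)}{N^{d/2}}.
\]
Then $(P,P)=1$ and $\eta=|\chi|^2$, where $\chi=(P,RM)$ and $R=(i\Omega-\cL)^{-1}$.

We use Theorem 1 of Ref.~\cite{CLW}. For a convex potential with Poincar\'e constant $1$ at unit temperature, it bounds the norm of $e^{t\cL}$ on functions of zero mean by $C_1\exp[-\alpha t/C_2(1+\alpha)^2]$, with universal $C_1,C_2$. Its further hypotheses (superlinear growth, and bounds on the second derivatives in terms of the gradient) hold for our quartic polynomial and do not enter the constants. Since $\nabla^2\Phi\ge1$, rescaling $x$ by $\sqrt T$ gives $\|R\|\le C$ for all $T$ and $N$.

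Put $\omega_T^2=\wm^2+3\nu_T$ and $\Theta=\omega_T^2-\Omega^2+i\alpha\Omega$. We have $\cL M=P$ and $\cL P=-\omega_T^2M-Y-\alpha P$. Hence
\[
(i\Omega-\cL)[P+(i\Omega+\alpha)M]=\Theta M+Y,
\]
and so $\Theta\chi=1-(P,RY)$. The adjoint obeys $\cL^*M=-P$ and $\cL^*P=\omega_T^2M+Y-\alpha P$. Pairing $(i\Omega-\cL)RY=Y$ with $M$ and with $P$ gives
\[
\Theta\,(P,RY)=\omega_T^2(M,Y)+i\Omega(Y,RY).
\]
Integration by parts shows that $(\omega_T^2M+Y,Y)=0$. Thus, exactly,
\begin{equation}
\chi=\frac1\Theta+\frac{(Y,Y)-i\Omega(Y,RY)}{\Theta^2}.
\label{chi}
\end{equation}

The Brascamp-Lieb inequality \cite{BL} states that $\mathrm{Var}\,\phi\le T\langle\nabla\phi\cdot(\nabla^2\Phi)^{-1}\nabla\phi\rangle$. It gives $\nu_T\le T$ and $(Y,Y)\le9\,\mathrm{Var}\,x_n^2\le36T^2$, so $\chi=1/\Theta+O(T^2)$. Also,
\[
\langle x_n\partial_n\Phi\rangle=T,\qquad\langle(\partial_n\Phi)^2\rangle=T(1+2dk+3\nu_T).
\]
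By the Cauchy-Schwarz inequality, $\nu_T\ge T/(1+2dk+3T)$. Since $\Omega>\wm$, the first bound in (\ref{all}) follows.

For $T\ge1$, equipartition gives $\nu_T^2\le\langle x_n^4\rangle\le T$. The probability density of $x_n$ is bounded by its total variation, and hence by $T^{-1}\langle|\partial_n\Phi|\rangle\le CT^{-1/4}$. As $\nabla^2\Phi\ge\mathrm{diag}(1+3x_n^2)$, the Brascamp-Lieb inequality yields
\[
\eta\le C(M,M)\le C\langle(1+3x_n^2)^{-1}\rangle\le CT^{-1/4}.
\]

\paragraph{Summary.}
Near the band edge, thermal fluctuations act on a driven hard lattice by shifting the detuning of its envelope, Eq.~(\ref{LL}). This proves SR in that regime for every dimension and for a general class of potentials, as conjectured in Ref.~\cite{CCK}, and replaces the energy-matching estimate by Eq.~(\ref{peak}). In the chain, the same shift sustains breathers far below the deterministic threshold, and they are lost at both weak and strong noise. At the parameters simulated in Ref.~\cite{CCK}, only the linear-response result (\ref{all}) applies. We have not proved that noise alone creates a breather from an exactly uniform state. The seed in (ii) is arbitrarily weak but independent of $N$, and we do not identify the pattern it grows into. A purely thermal seed should need a time $s$ of order $\lambda$ to grow, which exceeds the range of (\ref{main}) by a factor $\log\lambda$.

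\end{document}
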